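\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=30pt}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Pts}{Pts}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Realization of point schemes]
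{Every projective scheme is the point scheme\\ of a quantum polynomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S38; Secondary 16E65, 16S37, 14A22}
\keywords{Artin-Schelter regular algebras, point schemes, quantum polynomial algebras, skew polynomial algebras, cocycle twists}

\begin{abstract}
We determine which projective schemes occur as point schemes of Artin-Schelter regular algebras: all of them do.
Let $X$ be a projective scheme over an algebraically closed field of characteristic $0$.
For every sufficiently large $n$, we construct a noetherian Koszul Artin-Schelter regular domain with Hilbert series $(1-t)^{-n}$ whose point scheme is isomorphic to $X$ as a scheme.
The shift automorphism may be any prescribed automorphism of finite order.
Next, dropping the Koszul condition, we realize every closed subscheme of a projective space, in its given embedding, together with any linear automorphism.
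In particular, all the coordinate subspace arrangements that are obstructed for skew polynomial algebras occur for regular algebras.
The proof combines Lie algebras over a polynomial ring with a twisted ninth tensor power that removes all unwanted point modules.
\end{abstract}

\maketitle

\section{Introduction}

The point scheme of a graded algebra is the moduli space of its point modules.
It is the invariant through which Artin, Tate, and Van~den~Bergh classified the three-dimensional Artin-Schelter regular algebras \cite{AS,ATV}, and it remains a principal geometric tool in higher dimensions; see \cite{Ro}.
For a three-dimensional quadratic regular algebra, it is either $\PP^2$ or a plane cubic.

In higher dimensions, point schemes have been studied one family at a time.
There are four-dimensional regular algebras with finitely many points \cite{VVW,CS,Da}, and a five-dimensional one with none \cite{Va}.
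The elliptic algebras of Feigin and Odesskii have point modules parametrized by finite quotients of powers of an elliptic curve \cite{CKS}.
Homogenized enveloping algebras are treated in \cite{LV}, and enveloping algebras of color Lie algebras in \cite{Mi}.
For recent work on point varieties of Koszul algebras and their quotients, see \cite{HWY}.

We work over an algebraically closed field $\kk$ of characteristic $0$.
For skew polynomial algebras, there is a closed formula.

\begin{thm}[\cite{Vi,BDL}]\label{thm:skew}
The point modules of
$\kk\langle x_1,\dots,x_n\rangle/(x_ix_j-a_{ij}x_jx_i)$, where $a_{ii}=a_{ij}a_{ji}=1$, are parametrized by the common zeros in $\PP^{n-1}$ of the monomials $x_ix_jx_k$ with $i<j<k$ and $a_{ij}a_{jk}a_{ki}\ne1$.
\end{thm}

Higashitani and Ueyama \cite{HU} studied the resulting realization problem, which asks for the unions of coordinate subspaces that arise in this way.
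They gave a homological criterion and obtained infinitely many minimal obstructions from triangulated surfaces.
Their question is a special case of the following one.
\begin{quote}
\emph{Which projective schemes are point schemes of Artin-Schelter regular algebras?}
\end{quote}
Without regularity there is no restriction, because the point scheme of a commutative graded algebra is its $\Proj$.
The known regular examples, and the obstructions of \cite{HU}, might suggest that regularity is a severe constraint.
We prove that it is no constraint at all.

We first fix the terminology.
Graded algebras are connected and finitely generated.
For a finite-dimensional vector space $V$, we write $\PP(V^*)=\Proj\Sym V$.

\begin{dfn}
A graded algebra $A$ is \textit{Artin-Schelter regular} (\textit{AS-regular}) of dimension $n$ if it has polynomial growth and global dimension $n$, and if $\operatorname{Ext}^i_A(\kk,A)$ is one-dimensional for $i=n$ and zero otherwise.
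It is a \textit{quantum polynomial algebra} if, in addition, it is noetherian and has Hilbert series $(1-t)^{-n}$.
\end{dfn}

Let $A=T(A_1)/\fr$ be generated in degree one.
The elements of $\fr_d\subset A_1^{\otimes d}$ are multilinear forms on $A_1^*$.
Their zero scheme
\[
\Pts_d(A)\subset\PP(A_1^*)^d
\]
is the $d$-th truncated point scheme.
The \textit{point scheme} $\Pts(A)=\varprojlim\Pts_d(A)$ represents the functor of point modules \cite[Section~3]{ATV}.

\begin{dfn}\label{def:realize}
Let $X\subset\PP(V^*)$ be a closed subscheme, and let $\sigma$ be an automorphism of $X$.
We say that $A$ \textit{realizes} $(X,\sigma)$ if there is a linear embedding $\PP(V^*)\subset\PP(A_1^*)$ such that, for all $d\gg0$, the scheme $\Pts_d(A)$ is the image of the closed immersion
\[
(\mathrm{id},\sigma,\dots,\sigma^{d-1}):X\longrightarrow\PP(A_1^*)^d.
\]
If this holds for all $d\ge2$, we say that $A$ realizes $(X,\sigma)$ \textit{from degree two on}.
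\end{dfn}

In this situation $\Pts(A)\cong X$ as schemes, and $\sigma$ is the shift automorphism on point modules.
For a quadratic algebra, realization from degree two on is a scheme-theoretic form of Mori's condition (G1) \cite{Mo}.
An element $\theta\in\GL(V)$ acts on $\PP(V^*)$ by $p\mapsto p\circ\theta$.
We call an automorphism of $X$ \textit{linear} if it is induced by some $\theta$ preserving $X$, and \textit{diagonalizable} if $\theta$ can be chosen diagonalizable.

Our results are as follows.

First, we realize every projective scheme by a quantum polynomial algebra.
Suppose that $X\subset\PP(V^*)$ is cut out by quadrics and that $\sigma$ is diagonalizable.
Then, for every sufficiently large $n$, there is an $n$-dimensional quantum polynomial algebra that realizes $(X,\sigma)$ from degree two on (see Theorem~\ref{thm:quadrics}).
This algebra is a Koszul, Auslander regular, Cohen--Macaulay domain.
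After a change of embedding, we obtain the statement in the title (see Corollary~\ref{cor:all}):
\begin{quote}
\emph{Every projective scheme $X$ is isomorphic to the point scheme of a quantum polynomial algebra, and every automorphism of $X$ of finite order occurs as the shift automorphism.}
\end{quote}
Thus a point scheme can have arbitrary components, singularities, and nilpotents.
For example, every smooth projective curve, every projective K3 surface, and every abelian variety is the entire point scheme of a quantum projective space.

Second, we remove the hypotheses on the equations and on the eigenvectors.
Every closed subscheme $X\subset\PP(V^*)$, with any linear automorphism, is realized by a noetherian AS-regular domain generated in degree one (see Theorem~\ref{thm:general}).
The two results can be summarized as follows.
\[\small
\begin{array}{lll}
\toprule
X\subset\PP(V^*)&\sigma&\text{realizing algebra}\\
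\midrule
\text{cut out by quadrics}&\text{diagonalizable}&\text{Koszul quantum polynomial algebra of any large dimension}\\
\text{arbitrary}&\text{linear}&\text{noetherian AS-regular domain generated in degree one}\\
\bottomrule
\end{array}
\]
In particular, every automorphism that fixes an ample line bundle occurs (see Corollary~\ref{cor:polarized}).
Also, none of the obstructions of \cite{HU} persists for regular algebras in more variables (see Corollary~\ref{cor:hypergraph}).
We do not treat automorphisms that fix no ample line bundle, and we make no attempt to minimize the dimension of the algebra.

Both results come from one criterion (see Theorem~\ref{thm:criterion}).
We begin with an enveloping algebra $P$ over $S=\Sym V$, in which the equations of $X$ are imposed by relations of Heisenberg type.
The Lie bracket depends on the point of $\PP(V^*)$, and is chosen so that the auxiliary generators contribute no tangent directions along $X$.
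The algebra $P$ still has many unwanted point modules, on which $V$ acts as zero.
To remove them, we take nine copies of $P$ over $S$, make corresponding generators anticommute, and twist by a $2$-cocycle of the group $(\mathbb Z/3\mathbb Z)^2$ permuting the copies.
A rank estimate (see Lemma~\ref{lem:nine}) shows that only $X$ survives.

Several ingredients are due to others.
Enveloping algebras modified by a cocycle were introduced by Sridharan \cite{Sr}, and the relation between point modules of a homogenized enveloping algebra and characters of the Lie algebra is in \cite{LV}.
The brackets $\alpha D\alpha'-\alpha'D\alpha$ on skew-symmetric matrices are familiar from the theory of compatible Lie brackets \cite{Bo}.
That a cocycle twist can destroy point modules was observed by Davies \cite{Da} and by Chirvasitu and Smith \cite{CS}, for a twist of the four-dimensional Sklyanin algebra proposed by Odesskii \cite{Od}.
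To our knowledge, the twisted ninth power and the realization theorems are new.

\section{Twists, central generators, and enveloping algebras}

In this section, we collect the known results that we use and prove three elementary lemmas.

We say that a graded algebra \textit{satisfies} (R) if it is noetherian, AS-regular, Auslander regular, and Cohen--Macaulay; see \cite{Le} for the last two notions.
We use two kinds of twists.
Suppose that $A$ carries a further grading by a finite abelian group $\Delta$, compatible with its $\mathbb N$-grading, and let $\mu:\Delta\times\Delta\to\kk^\times$ be a bicharacter.
The \textit{cocycle twist} of $A$ by $\mu$ is the vector space $A$ with the product $\mu(a,b)yy'$, for $y$ and $y'$ of $\Delta$-degrees $a$ and $b$.
If $\theta$ is a graded automorphism of $A$, the \textit{Zhang twist} $A^\theta$ is the vector space $A$ with the product $y\,\theta^i(y')$, for $y\in A_i$.

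\begin{thm}\label{thm:known}
Let $A$ be a graded algebra.
\begin{enumerate}
\item Suppose that $y_1,\dots,y_n$ are homogeneous elements of positive degree, that each $y_i$ is a central non-zero-divisor modulo $(y_1,\dots,y_{i-1})$, and that $A/(y_1,\dots,y_n)=\kk$.
Then $A$ satisfies \textup{(R)} and has dimension $n$.
If every $y_i$ has degree one, then $A$ is Koszul and has Hilbert series $(1-t)^{-n}$.
\item If $A$ satisfies \textup{(R)}, then $A$ is a domain.
\item Cocycle twists and Zhang twists preserve \textup{(R)}, the dimension, the Koszul property, and the Hilbert series.
\end{enumerate}
\end{thm}

For (1), see \cite[Lemma~8.2]{ATV}, \cite[Sections~3, 5, and 6]{Le}, and \cite[Chapter~2, Section~5]{PP}.
Statement (2) is \cite[Theorem~4.8]{Le}.
For (3), see \cite[Section~1.1]{Da} and \cite[Section~5]{Zh}.

A Zhang twist changes only the shift automorphism.

\begin{lem}\label{lem:zhang}
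Let $A$ be generated in degree one, and let $\theta$ be a graded automorphism of $A$.
Then $\Pts_d(A^\theta)$ is the image of $\Pts_d(A)$ under
$(\xi_1,\dots,\xi_d)\mapsto(\xi_1,\xi_2\circ\theta,\dots,\xi_d\circ\theta^{d-1})$.
\end{lem}

\begin{proof}
The product of $y_1,\dots,y_d\in A_1$ in $A^\theta$ is $y_1\theta(y_2)\cdots\theta^{d-1}(y_d)$.
Hence $A^\theta$ is generated in degree one, and its relations of degree $d$ form the space $(1\otimes\theta\otimes\dots\otimes\theta^{d-1})^{-1}\fr_d$.
\end{proof}

Let $A^{\mathrm{ab}}$ be the largest commutative quotient of $A$.
The next lemma gives a condition under which it accounts for the whole point scheme.

\begin{lem}\label{lem:central}
Let $A$ be generated in degree one, and let $V\subset A_1$ be a subspace of central elements such that $\Pts_2(A/(V))$ is empty.
Then, for $d\gg0$, the scheme $\Pts_d(A)$ is the diagonal image of $\Proj A^{\mathrm{ab}}\subset\PP(A_1^*)$.
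If $A$ is quadratic, this holds for all $d\ge2$.
\end{lem}

\begin{proof}
Let $R$ be a local $\kk$-algebra.
An $R$-point of $\Pts_2(A)$ is represented by linear maps $\xi,\eta:A_1\to R$, each of which takes a unit value.
Since $V$ is central,
\[
\xi(x)\eta(y)=\xi(y)\eta(x)\qquad(x\in V,\ y\in A_1).
\]
There is $x\in V$ such that $\xi(x)$ or $\eta(x)$ is a unit.
Otherwise, reduction to the residue field would give a point of $\Pts_2(A/(V))$.
The displayed identity now shows that one of $\xi,\eta$ is a multiple of the other, necessarily by a unit.
Thus $\Pts_2(A)$ is a subscheme of the diagonal.

Any two consecutive coordinates of a point of $\Pts_d(A)$ form a point of $\Pts_2(A)$.
Hence $\Pts_d(A)$ is also a subscheme of the diagonal, where it is defined by the image of $\fr_d$ in $\Sym^dA_1$.
This image is the degree $d$ part of the ideal $\mathfrak a$ with $A^{\mathrm{ab}}=\Sym(A_1)/\mathfrak a$.
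It defines $\Proj A^{\mathrm{ab}}$ as soon as $\mathfrak a$ is generated in degrees at most $d$.
\end{proof}

From now on, $V$ is a nonzero finite-dimensional vector space, and $S=\Sym V$.

\begin{dfn}
A \textit{Lie pair} $(\fg,\omega)$ over $S$ consists of the following data:
\begin{enumerate}
\item a graded free $S$-module $\fg=S\otimes\bar\fg$, where $\bar\fg$ is a finite-dimensional vector space graded in positive degrees;
\item an $S$-bilinear Lie bracket on $\fg$ that preserves degrees;
\item an alternating $S$-bilinear $2$-cocycle $\omega:\fg\times\fg\to S$ that preserves degrees.
\end{enumerate}
Its \textit{enveloping algebra} is the graded algebra
\[
P(\fg,\omega)=T_S(\fg)\big/\bigl(y\otimes y'-y'\otimes y-[y,y']-\omega(y,y')\mid y,y'\in\fg\bigr).
\]
\end{dfn}

Here the cocycle condition is $\omega([y,y'],y'')+\omega([y',y''],y)+\omega([y'',y],y')=0$.
Note that $S$ is central in $P(\fg,\omega)$.

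\begin{lem}\label{lem:enveloping}
The algebra $P(\fg,\omega)$ satisfies \textup{(R)} and has dimension $n=\dim V+\dim\bar\fg$.
If $\bar\fg=\bar\fg_1$, it is Koszul and has Hilbert series $(1-t)^{-n}$.
\end{lem}

\begin{proof}
The cocycle defines a central extension $\fg\oplus Sz$, and $P=P(\fg,\omega)$ is the quotient of its enveloping algebra over $S$ by $z-1$.
By the Poincar\'e--Birkhoff--Witt theorem, $P$ is a free $S$-module on the ordered monomials in a basis of $\bar\fg$.
Hence a basis of $V$ is a central regular sequence in $P$.
The quotient $P/(V)$ is the enveloping algebra of the positively graded Lie algebra $\fg/V\fg$.
In this quotient, a homogeneous basis of $\bar\fg$, listed in order of nonincreasing degree, is a sequence as in Theorem~\ref{thm:known}(1).
Concatenating the two sequences proves the lemma.
\end{proof}

\section{Nine anticommuting variables}

In this section, we prove the rank estimate that removes the unwanted point modules.

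Let $G=\mathbb F_3^2$, and fix a primitive cube root of unity $\zeta\in\kk$.
For $a,b\in G$, set
\[
a\cdot b=a_1b_1+a_2b_2,\qquad\langle a,b\rangle=a_1b_2-a_2b_1.
\]

\begin{lem}\label{lem:nine}
Let $(\xi_a)_{a\in G}$ and $(\eta_a)_{a\in G}$ be vectors in $\kk^9$.
Suppose that there is a function $f:G\to\kk$ such that
\begin{equation}\label{eq:nine}
\zeta^{-\langle a,b\rangle}\xi_a\eta_b+\zeta^{\langle a,b\rangle}\xi_b\eta_a=f(a+b)
\qquad\text{for all }a,b\in G.
\end{equation}
Then $\xi=0$ or $\eta=0$.
\end{lem}

\begin{proof}
Consider the twisted group algebra with basis $T_a$ $(a\in G)$ and product $T_aT_b=\zeta^{\langle a,b\rangle}T_{a+b}$.
It is semisimple of dimension nine.
Its center is $\kk$, because $T_aT_b=\zeta^{2\langle a,b\rangle}T_bT_a$ and $\langle\ ,\ \rangle$ is nondegenerate.
We may therefore regard the $T_a$ as a basis of the algebra of $3\times3$ matrices.

We first show that $f=0$.
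For $v\in\kk^3$ and $\varphi\in(\kk^3)^*$, define a $9\times9$ matrix $M$ by
\[
M_{ab}=(\eta_b\,\varphi T_b)(\xi_aT_av)=\zeta^{-\langle a,b\rangle}\xi_a\eta_b\,\varphi(T_{a+b}v).
\]
The first expression shows that $M$ has rank at most $3$.
Hence $M+M^{\mathsf t}$ has rank at most $6$.
By \eqref{eq:nine},
\[
M_{ab}+M_{ba}=F(a+b),\qquad\text{where }F(s)=f(s)\,\varphi(T_sv).
\]
For $g\in G$, the matrix $M+M^{\mathsf t}$ sends the vector $(\zeta^{g\cdot b})_b$ to $\widehat F(g)(\zeta^{-g\cdot a})_a$, where
\[
\widehat F(g)=\sum_{s\in G}\zeta^{g\cdot s}F(s)=\varphi(C_gv),
\qquad
C_g=\sum_{s\in G}\zeta^{g\cdot s}f(s)T_s.
\]
The characters of $G$ form a basis of $\kk^9$, so the rank of $M+M^{\mathsf t}$ is the number of $g$ with $\widehat F(g)\ne0$.
If $f\ne0$, then all nine matrices $C_g$ are nonzero, since the $T_s$ are linearly independent.
For general $v$ and $\varphi$, all nine numbers $\varphi(C_gv)$ are then nonzero.
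This gives rank $9$, a contradiction.
Thus $f=0$.

Taking $a=b$ in \eqref{eq:nine}, we obtain $\xi_a\eta_a=0$ for all $a$.
If $\xi_a\ne0$ for some $a$, then $\eta_a=0$, and \eqref{eq:nine} gives $\xi_a\eta_b=0$ for all $b$.
Hence $\eta=0$.
\end{proof}

\begin{ex}
Let $B$ be the skew polynomial algebra in pairwise anticommuting variables $u_g$ $(g\in G)$.
By Theorem~\ref{thm:skew}, its point modules are parametrized by the $36$ coordinate lines in $\PP^8$.
Grade $B$ by $G$ so that $z_a=\sum_g\zeta^{a\cdot g}u_g$ has degree $a$, and twist by $\zeta^{\langle a,b\rangle}$.
The result is the nine-dimensional quantum polynomial algebra with relations
\[
\zeta^{-\langle a,b\rangle}z_az_b+\zeta^{\langle a,b\rangle}z_bz_a=2z_{-a-b}^2\qquad(a\ne b).
\]
By Lemma~\ref{lem:nine}, its second truncated point scheme is empty.
The construction in the next section places every auxiliary generator in a copy of these relations.
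\end{ex}

\section{The twisted ninth power and the realization criterion}

In this section, we reduce the realization problem to the construction of suitable Lie pairs.

Let $(\fg,\omega)$ be a Lie pair over $S$.
Set $P=P(\fg,\omega)$ and $U=\bar\fg_1$, so that $P_1=V\oplus U$.
Let $J_P$ be the two-sided ideal of $P$ generated by $U$.
Let $\Lambda$ be a finite $\mathbb F_2$-vector space.
By a \textit{$\Lambda$-grading} of the pair, we mean a $\Lambda$-grading of each $\bar\fg_i$ for which the bracket and $\omega$ are homogeneous when $S$ is placed in $\Lambda$-degree $0$.
It induces a $\Lambda$-grading of $P$ and a decomposition $U=\bigoplus_{\gamma\in\Lambda}U_\gamma$.

\begin{dfn}\label{def:admissible}
Let $I\subset S$ be a homogeneous ideal.
A Lie pair, equipped with a $\Lambda$-grading and a bilinear form $\beta:\Lambda\times\Lambda\to\mathbb F_2$, is \textit{admissible for $I$} if the following conditions hold:
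\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=36pt]
\item $P$ is generated in degree one, and the surjection $S\to P/J_P$ has kernel $I$.
\item $V^eU\subset J_P^2$ for some $e\ge1$.
\item $\beta(\gamma,\gamma)=1$ whenever $U_\gamma\ne0$.
\item If $\gamma\ne\delta$, then $U_\gamma$ and $U_\delta$ commute in $P/(V)$.
\end{enumerate}
An \textit{automorphism} $\theta$ of such a pair consists of an element of $\GL(V)$ and a linear automorphism of $\bar\fg$ preserving both gradings, such that the induced maps on $S$ and $\fg=S\otimes\bar\fg$ satisfy
$[\theta y,\theta y']=\theta[y,y']$ and $\omega(\theta y,\theta y')=\theta\,\omega(y,y')$.
\end{dfn}

An automorphism of the pair induces a graded automorphism of $P$ preserving $S$ and $J_P$.
It therefore preserves $I$.

Fix an admissible pair.
We construct an algebra $A$ in three steps.

\smallskip
\underline{Step 1: the tensor power.}\ \
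Let $P'$ be the tensor product over $S$ of nine copies of $P$, indexed by $G$.
It is the enveloping algebra of the direct sum of nine copies of $(\fg,\omega)$.
For $u\in P$ and $g\in G$, let $u_g$ denote $u$ in the $g$-th factor.
The algebra $P'$ is graded by $\Lambda^G$, with the $g$-th factor graded by the $g$-th coordinate.
The group $G$ acts on $P'$ by $\tau_h(u_g)=u_{g+h}$.

\smallskip
\underline{Step 2: the sign twist.}\ \
Choose $G_+\subset G\setminus\{0\}$ containing exactly one element of each pair $\{g,-g\}$.
Define a bilinear form on $\Lambda^G$ by
\[
\tilde\beta\bigl((\gamma_g)_g,(\delta_g)_g\bigr)=\sum_{\substack{g,h\in G\\ h-g\in G_+}}\beta(\gamma_g,\delta_h),
\]
and let $B$ be the cocycle twist of $P'$ by $(-1)^{\tilde\beta}$.
Since $\tilde\beta$ is invariant under translations of $G$, the maps $\tau_h$ are automorphisms of $B$.
If $g\ne h$, then exactly one of $h-g$ and $g-h$ lies in $G_+$.
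Hence (A3) gives
\begin{equation}\label{eq:anti}
u_gu_h=-u_hu_g\quad\text{in }B\qquad(u\in U_\gamma,\ g\ne h).
\end{equation}

\smallskip
\underline{Step 3: the permutation twist.}\ \
Grade $B$ by $G$, taking as the component of degree $a$ the subspace
\[
\{y\in B\mid\tau_h(y)=\zeta^{-a\cdot h}y\text{ for all }h\in G\}.
\]
Let $A$ be the cocycle twist of $B$ by $\zeta^{\langle a,b\rangle}$.
We call $A$ the \textit{twisted ninth power} of $P$.

\smallskip
The algebras $P'$, $B$, and $A$ have the same underlying graded vector space.
Set
\[
E_\gamma=\operatorname{span}\{u_g\mid u\in U_\gamma,\ g\in G\},\qquad E=\bigoplus_{\gamma\in\Lambda}E_\gamma.
\]
Then $A_1=V\oplus E$.
Let $J$ be the two-sided ideal of $A$ generated by $E$.

\begin{lem}\label{lem:transfer}
The algebra $A$ has the following properties.
\begin{enumerate}
\item $A$ is generated in degree one, $V$ is central in $A$, and $A/J=S/I$.
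\item $V^eE\subset J^2$.
\item $E_\gamma E_\delta\subset E_\delta E_\gamma+VA_1$ for $\gamma\ne\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
All the assertions hold for $P'$ in place of $A$.
Indeed, the factors of $P'$ commute with one another, and the quotient of $P'$ by $(E)$ is the ninth tensor power of $P/J_P=S/I$ over $S$, which is $S/I$.
The remaining assertions for $P'$ follow from (A1), (A2), and (A4).

Call a subspace of $P'$ \textit{stable} if it is $\Lambda^G$-graded and $G$-invariant.
A stable subspace is graded for both gradings used in the twists.
A cocycle twist multiplies the product of two homogeneous elements by a nonzero scalar.
Hence the product of two stable subspaces is the same subspace in $P'$, $B$, and $A$, and it is again stable.
The subspaces $V$, $E_\gamma$, $E$, and $P'_i$ are stable.
It follows that $A$ is generated in degree one, that $J$ and $J^2$ coincide as subspaces with the corresponding ideals of $P'$, and that (2) and (3) hold.

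Finally, $S$ lies in degree zero for both gradings, so multiplication by elements of $S$ on either side is unchanged.
Thus $V$ is central in $A$, and $S\to A/J$ is surjective with kernel $I$.
\end{proof}

A closed point $(\xi,\eta)$ of $\Pts_2(A)$, represented by nonzero linear forms on $A_1$, defines a linear form $\xi\otimes\eta$ on $A_2$ sending $yy'$ to $\xi(y)\eta(y')$.

\begin{lem}\label{lem:vanish}
Let $(\xi,\eta)$ be a closed point of $\Pts_2(A)$, and let $\gamma\in\Lambda$.
Then $\xi(E_\gamma)=0$ or $\eta(E_\gamma)=0$.
\end{lem}

\begin{proof}
For $u\in U_\gamma$ and $a\in G$, set $z_a=z_a(u)=\sum_g\zeta^{a\cdot g}u_g$.
This element has $G$-degree $a$.
By \eqref{eq:anti}, in $B$ we have
\[
z_az_b+z_bz_a=w_{a+b},\qquad\text{where }w_s=2\sum_{g\in G}\zeta^{s\cdot g}u_g^2\in B_2.
\]
In terms of the product of $A$, this identity reads
\[
\zeta^{-\langle a,b\rangle}z_az_b+\zeta^{\langle a,b\rangle}z_bz_a=w_{a+b}.
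\]
Applying $\xi\otimes\eta$, we obtain \eqref{eq:nine} for $\xi_a=\xi(z_a)$ and $\eta_a=\eta(z_a)$.
By Lemma~\ref{lem:nine}, either $\xi(z_a(u))=0$ for all $a$, or $\eta(z_a(u))=0$ for all $a$.

Each of these two conditions on $u$ defines a linear subspace of $U_\gamma$.
A vector space is not a union of two proper subspaces, so one of the conditions holds for all $u\in U_\gamma$.
Since the elements $z_a(u)$ span $E_\gamma$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:infinity}
The scheme $\Pts_2(A/(V))$ is empty.
\end{lem}

\begin{proof}
Otherwise, there is a closed point $(\xi,\eta)$ of $\Pts_2(A)$ with $\xi(V)=\eta(V)=0$.
Choose $\gamma$ and $\delta$ with $\xi(E_\gamma)\ne0$ and $\eta(E_\delta)\ne0$.
By Lemma~\ref{lem:vanish}, we have $\eta(E_\gamma)=0$, and in particular $\gamma\ne\delta$.
Then $\xi\otimes\eta$ vanishes on $E_\delta E_\gamma+VA_1$ but not on $E_\gamma E_\delta$.
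This contradicts Lemma~\ref{lem:transfer}(3).
\end{proof}

We can now prove the criterion.

\begin{thm}\label{thm:criterion}
Let $(\fg,\omega)$ be admissible for $I$, and let $\theta$ be an automorphism of it.
Let $\sigma$ be the automorphism of $X=\Proj S/I$ induced by $\theta$, and set
\[
n=\dim V+9\dim\bar\fg.
\]
Then $(X,\sigma)$ is realized by a domain of dimension $n$ that is generated in degree one and satisfies \textup{(R)}.
If $\bar\fg=U$, then this domain is a Koszul quantum polynomial algebra, and it realizes $(X,\sigma)$ from degree two on.
\end{thm}

\begin{proof}
Let $A$ be the twisted ninth power of $P$.
Letting $\theta$ act on each factor, we obtain an automorphism of $P'$ that preserves the $\Lambda^G$-grading and commutes with $G$.
It is therefore also an automorphism of $B$ and of $A$, and it preserves $V$ and $E$.
We show that $A^\theta$ has the required properties.

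By Lemma~\ref{lem:enveloping}, applied to $P'$, and Theorem~\ref{thm:known}, both $A$ and $A^\theta$ are domains of dimension $n$ satisfying (R).
If $\bar\fg=U$, they are Koszul, hence quadratic, with Hilbert series $(1-t)^{-n}$.

Set $Y=\Proj A^{\mathrm{ab}}$.
By Lemmas~\ref{lem:central} and \ref{lem:infinity}, the scheme $\Pts_d(A)$ is the diagonal image of $Y$ for all $d\gg0$, and for all $d\ge2$ if $\bar\fg=U$.
Embed $\PP(V^*)$ in $\PP(A_1^*)$ as the zero locus of $E$.
Since $A/J=S/I$, the scheme $X$ is the closed subscheme of $Y$ defined by the ideal sheaf $\mathcal J\subset\mathcal O_Y$ associated to the image of $J$.
We claim that $\mathcal J=0$.

If $\xi$ is a closed point of $Y$, then $(\xi,\xi)\in\Pts_2(A)$.
Lemma~\ref{lem:vanish} gives $\xi(E_\gamma)=0$ for every $\gamma$.
Thus every closed point of $Y$ lies in $X$, and so $\mathcal J$ is nilpotent.
On the other hand, since $A_1=V\oplus E$, Lemma~\ref{lem:transfer}(2) gives
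\[
A_1^eE\subset V^eE+J^2\subset J^2.
\]
Hence the images of $J$ and $J^2$ in $A^{\mathrm{ab}}$ agree in degrees greater than $e$, and $\mathcal J=\mathcal J^2$.
An ideal sheaf that is both nilpotent and idempotent is zero.
This proves the claim.

Therefore $Y=X$ as schemes, and $A$ realizes $(X,\mathrm{id})$.
By Lemma~\ref{lem:zhang}, $A^\theta$ realizes $(X,\sigma)$, in the same range of degrees.
\end{proof}

\section{Schemes cut out by quadrics}

In this section, we construct admissible pairs with $\bar\fg=U$ and prove the first main theorem.

We use the following family of Lie algebras.
Let $W$ be a free $S$-module of finite rank, with a symmetric $S$-bilinear form $Q$ that may be degenerate.
Let $\fo(W,Q)$ be the module $\bigwedge^2_SW$, with the action on $W$ and the bracket given by
\begin{equation}\label{eq:so}
(w\wedge w')w''=Q(w',w'')w-Q(w,w'')w',
\qquad
[\alpha,w\wedge w']=\alpha w\wedge w'+w\wedge\alpha w'.
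\end{equation}
To see that this is a Lie algebra, choose a basis of $W$ with Gram matrix $D$, and identify $\bigwedge^2_SW$ with the skew-symmetric matrices.
Then $\alpha$ acts on $W$ by the matrix $\alpha D$, and the bracket is $\alpha D\alpha'-\alpha'D\alpha$, the commutator of an associative product.
This description also shows that $W$ is an $\fo(W,Q)$-module and that $Q$ is invariant.

\begin{prop}\label{prop:quadrics}
Let $\theta\in\GL(V)$.
Let $x_1,\dots,x_m\in V$ and $q_1,\dots,q_r\in S_2$ be eigenvectors of $\theta$, where $m\ge1$ and the $q_k$ are allowed to be zero.
Suppose that these $m+r$ forms have no common zero in $\PP(V^*)$, and set $N=3m$.
Then there is a Lie pair, admissible for $I=(q_1,\dots,q_r)$, such that
\[
\bar\fg=U,\qquad\dim U=N(N-1)+2rN^2,
\]
and $\theta$ extends to an automorphism of this pair.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_N$ be a list in which each of $x_1,\dots,x_m$ is repeated three times.
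Let $W$ have basis $e_1,\dots,e_N$, with $Q(e_i,e_j)=\delta_{ij}s_i$.
Set $\fo=\fo(W,Q)$ and $u_{ij}=e_i\wedge e_j$.
For distinct $i,j,l$, formula \eqref{eq:so} gives
\begin{equation}\label{eq:u}
u_{ij}e_j=s_je_i,\qquad u_{ij}e_i=-s_ie_j,\qquad u_{ij}e_l=0,\qquad[u_{ij},u_{jl}]=s_ju_{il}.
\end{equation}

\underline{The Lie pair.}\ \
Let $W^*$ be the dual module, with dual basis $e_i^*$.
Let $\fo\oplus\fo$ act on
\[
M=W\otimes_SW^*\qquad\text{and}\qquad M'=W^*\otimes_SW,
\]
with the first copy of $\fo$ acting on the first tensor factor and the second copy on the second.
The canonical pairing $(\ ,\ ):M\times M'\to S$ is invariant.
Take copies $M_k$ and $M'_k$ of these modules for $1\le k\le r$, and form the semidirect product with abelian ideal
\[
\fg=(\fo\oplus\fo)\ltimes\bigoplus_{k=1}^r(M_k\oplus M'_k).
\]
Define $\omega(y,y')=-\omega(y',y)=q_k\,(y,y')$ for $y\in M_k$ and $y'\in M'_k$, and let $\omega$ vanish on all other pairs of summands.
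It is a cocycle because the pairing is invariant.

Let $\bar\fg=U$ be spanned by the two copies of the $u_{ij}$ $(i<j)$, the elements $e_i\otimes e_j^*$ of each $M_k$, and the elements $e_i^*\otimes e_j$ of each $M'_k$.
Place all of them in degree one.
The structure constants of the bracket are linear forms, and those of $\omega$ are quadratic forms.
Thus $(\fg,\omega)$ is a Lie pair, and $U$ has the stated dimension.

\underline{The $\Lambda$-grading.}\ \
Let $\Lambda=\mathbb F_2^{2N}$, with standard basis $\varepsilon_1,\dots,\varepsilon_{2N}$, and set $\beta(\gamma,\delta)=\sum_{i<j}\gamma_i\delta_j$.
Give the first copy of $u_{ij}$ degree $\varepsilon_i+\varepsilon_j$, and the second copy degree $\varepsilon_{N+i}+\varepsilon_{N+j}$.
Give $e_i\otimes e_j^*$ and $e_i^*\otimes e_j$ degree $\varepsilon_i+\varepsilon_{N+j}$.
By \eqref{eq:u}, the bracket and $\omega$ are homogeneous.

\underline{Admissibility.}\ \
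The algebra $P$ is generated by $V$ and $U$.
Setting $U=0$ in its defining relations leaves the relations $\omega(y,y')=0$ for $y,y'\in U$.
Hence $P/J_P=S/I$, which is (A1).
Every degree $\gamma$ occurring in $U$ has exactly two nonzero coordinates, so $\beta(\gamma,\gamma)=1$.
This is (A3).
Condition (A4) holds because $P/(V)$ is commutative.

For (A2), fix $x\in\{x_1,\dots,x_m\}$.
If $y,y'\in U$ and $y$ lies in $\fo\oplus\fo$, then $\omega(y,y')=0$, so that $[y,y']=yy'-y'y\in J_P^2$.
Given $i\ne l$, there is $j\notin\{i,l\}$ with $s_j=x$, since $x$ occurs three times in the list.
Then $xu_{il}=[u_{ij},u_{jl}]\in J_P^2$, in either copy of $\fo$.
Given arbitrary $i$ and $l$, choose $j\ne i$ with $s_j=x$.
Then
\[
x\,(e_i\otimes e_l^*)=[(u_{ij},0),\,e_j\otimes e_l^*],
\qquad
x\,(e_l^*\otimes e_i)=[(0,u_{ij}),\,e_l^*\otimes e_j]
\]
also lie in $J_P^2$.
Thus $xU\subset J_P^2$.
Moreover, $q_kU\subset J_P^2$, because $q_k\in J_P$.
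By the Nullstellensatz, the ideal $(x_1,\dots,x_m,q_1,\dots,q_r)$ contains a power of $V$.
This proves (A2).

\underline{The automorphism.}\ \
Choose $\nu_i,\kappa_k\in\kk^\times$ with $\theta(s_i)=\nu_i^2s_i$ and $\theta(q_k)=\kappa_kq_k$.
Extend $\theta$ semilinearly to $W$ and $W^*$ by $\theta(e_i)=\nu_ie_i$ and $\theta(e_i^*)=\nu_i^{-1}e_i^*$.
Then $Q(\theta w,\theta w')=\theta Q(w,w')$.
Hence the induced maps on $\fo$, $M$, and $M'$ respect the bracket, the actions, and the canonical pairing.
Use these maps on the summands of $\fg$, multiplying the map on $M_k$ by $\kappa_k$.
The resulting map rescales each basis vector of $U$ and is compatible with the bracket and with $\omega$.
\end{proof}

\begin{thm}\label{thm:quadrics}
Let $X\subset\PP(V^*)$ be a closed subscheme cut out by quadrics, and let $\sigma$ be a diagonalizable automorphism of $X$.
Then, for every sufficiently large $n$, there is a quantum polynomial algebra of dimension $n$ that realizes $(X,\sigma)$ from degree two on.
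It can be chosen to be a Koszul, Auslander regular, Cohen--Macaulay domain.
\end{thm}

\begin{proof}
Let $\theta\in\GL(V)$ be a diagonalizable map inducing $\sigma$.
Choose a basis $x_1,\dots,x_m$ of $V$ consisting of eigenvectors, and set $N=3m$.
The space of all quadrics vanishing on $X$ is $\theta$-invariant, so it also has a basis of eigenvectors.

Let $0\le c<18N^2$.
Enlarge $V$ to $V'$ by adjoining new variables $y_1,\dots,y_c$ fixed by $\theta$.
As a subscheme of $\PP(V^*)\subset\PP(V'^*)$, the scheme $X$ is cut out by the above quadrics together with all products $y_ix_j$ and $y_iy_j$.
These quadrics are eigenvectors, and together with $x_1,\dots,x_m$ they have no common zero in $\PP(V'^*)$.
By appending zero quadrics, we may take their number to be any sufficiently large integer $r$.

Proposition~\ref{prop:quadrics} and Theorem~\ref{thm:criterion}, applied to $V'$, now give an algebra with the required properties, of dimension
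\[
n=m+c+9N(N-1)+18rN^2.
\]
As $c$ and $r$ vary, this expression takes every sufficiently large integer value.
\end{proof}

\begin{cor}\label{cor:all}
Let $X$ be any projective scheme over $\kk$, and let $\sigma$ be an automorphism of $X$ of finite order, for instance the identity.
For every sufficiently large $n$, there is a Koszul quantum polynomial algebra $A$ of dimension $n$, which is an Auslander regular, Cohen--Macaulay domain, such that $\Pts(A)\cong X$ with shift automorphism $\sigma$.
\end{cor}

\begin{proof}
Choose an embedding $X\subset\PP(V_0^*)$, and let $\ell$ be the order of $\sigma$.
Embed $X$ in $\PP(V_0^*)^\ell$ by $(\mathrm{id},\sigma,\dots,\sigma^{\ell-1})$, and compose with the Segre embedding.
Then $\sigma$ is induced by the cyclic permutation of $V_0^{\otimes\ell}$, which is diagonalizable.
After a Veronese embedding of sufficiently high degree, $X$ is cut out by quadrics and $\sigma$ is still diagonalizable.
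Now apply Theorem~\ref{thm:quadrics}.
\end{proof}

\begin{ex}
If $\sigma=\mathrm{id}$, we may take $x_1,\dots,x_m$ in Proposition~\ref{prop:quadrics} to be $m=\dim X+1$ general linear forms.
For a curve of genus five cut out by three quadrics in $\PP^4$, this gives $N=6$ and $r=3$, and hence a quantum polynomial algebra of dimension $5+9\cdot246=2219$.
For a K3 surface cut out by three quadrics in $\PP^5$, it gives dimension $6+9\cdot558=5028$.
\end{ex}

\begin{rem}
The hypothesis on the equations in Theorem~\ref{thm:quadrics} is necessary.
Suppose that an algebra $A$ realizes $(X,\sigma)$ from degree two on, with $\sigma$ induced by $\theta$.
Then $X$ is the inverse image of $\Pts_2(A)$ under the map $p\mapsto(p,p\circ\theta)$ on $\PP(V^*)$, so it is cut out by quadrics.
\end{rem}

\section{Arbitrary subschemes and linear automorphisms}

In this section, we allow equations of any degree and automorphisms with nontrivial Jordan blocks.
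The Lie pair will now have components of degree greater than one, and its construction involves no choice of basis.

\begin{prop}\label{prop:general}
Let $\ell\ge2$ be even, and let $F\subset S_\ell$ be a subspace.
There is a Lie pair, admissible for $I=FS$, such that every $\theta\in\GL(V)$ preserving $F$ extends to an automorphism of the pair.
\end{prop}

\begin{proof}
Let $\overline W=\kk e_0\oplus(V\oplus V)$, with $e_0$ in degree zero and $V\oplus V$ in degree one.
Set $W=S\otimes\overline W$.
For $w=(v_1,v_2)$ and $w'=(v_1',v_2')$ in $V\oplus V$, define
\[
Q(e_0,e_0)=1,\qquad Q(e_0,w)=0,\qquad Q(w,w')=v_1v_1'+v_2v_2'\in S_2.
\]
This extends to a symmetric $S$-bilinear form on $W$ that preserves degrees.
Hence $\fo=\fo(W,Q)$ is a graded Lie algebra over $S$, with an $S$-basis in degrees one and two.

\underline{The Lie pair.}\ \
Let $H=\kk c\oplus F$, placed in degree one, where $c$ is a new symbol.
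Set $M=W\otimes_\kk H$, with $\fo$ acting on the first factor.
Let $L=\bigoplus_{i\ge1}L_i$ be the free Lie algebra on $M$ over $S$, where $L_i\subset M^{\otimes_Si}$ is spanned by the brackets of length $i$.
Thus $L_i=S\otimes\overline L_i$, where $\overline L_i$ is the corresponding part of the free Lie algebra on $\overline W\otimes H$ over $\kk$.
The Lie algebra $\fo$ acts on $L$ by derivations preserving each $L_i$.
Set
\[
\fg=\fo\ltimes(L/L_{\ge\ell}),
\qquad
\bar\fg={\textstyle\bigwedge^2}\overline W\oplus\overline L_1\oplus\dots\oplus\overline L_{\ell-1}.
\]

Let $\phi:H^{\otimes\ell}\to F$ be the projection onto the summand $c^{\otimes(\ell-1)}\otimes F\cong F$ determined by the decomposition $H=\kk c\oplus F$.
Define an $S$-linear map $\Phi:M^{\otimes_S\ell}\to S$ by
\[
\Phi\bigl((w_1\otimes h_1)\otimes\dots\otimes(w_\ell\otimes h_\ell)\bigr)
=Q(w_1,w_2)Q(w_3,w_4)\cdots Q(w_{\ell-1},w_\ell)\,\phi(h_1\otimes\dots\otimes h_\ell).
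\]
It preserves degrees, and it is $\fo$-invariant because $Q$ is.
For $y\in L_i$ and $y'\in L_{\ell-i}$ with $0<i<\ell$, set
\[
\omega(y,y')=\Phi([y,y']),
\]
where the bracket is computed in $L$.
Let $\omega$ vanish on all other pairs of summands of $\fg$.

We check the cocycle identity.
If all three arguments lie in the $L_i$, it follows from the Jacobi identity in $L$ when their lengths add up to $\ell$, and every term is zero otherwise.
If exactly one argument lies in $\fo$, it follows from the invariance of $\Phi$.
If at least two arguments lie in $\fo$, every term is zero.
Thus $(\fg,\omega)$ is a Lie pair.
Writing $y_w=e_0\wedge w$, we have
\[
U=\{y_w\mid w\in V\oplus V\}\oplus(e_0\otimes H).
\]

\underline{The $\Lambda$-grading.}\ \
Take $\Lambda=\mathbb F_2$ with $\beta(1,1)=1$, and grade $\bar\fg$ by degree modulo $2$.
The values of $Q$ on $\overline W$ and the elements of $F$ have even degree.
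Hence all structure constants of the bracket and of $\omega$, in a homogeneous basis of $\bar\fg$, lie in the even part of $S$.
Since the bracket and $\omega$ preserve degrees, we obtain a $\Lambda$-grading of the pair.
All of $U$ has $\Lambda$-degree $1$, so (A3) holds and (A4) is vacuous.

\underline{Condition (A1).}\ \
For $w,w'\in V\oplus V$ and $h\in H$, formula \eqref{eq:so} gives
\begin{equation}\label{eq:first}
[y_w,y_{w'}]=-w\wedge w',\qquad[y_w,e_0\otimes h]=-w\otimes h.
\end{equation}
Also, $L_i=[L_1,L_{i-1}]$ for $2\le i<\ell$.
The cocycle $\omega$ vanishes on all these pairs, so these brackets are commutators in $P$.
It follows that $P$ is generated by $V$ and $U$, and that $\fg\subset J_P$.
Consequently, $P/J_P$ is the quotient of $S$ by the values of $\omega$, which span the ideal $\Phi(L_\ell)$.

Clearly $\Phi(L_\ell)\subset FS$.
Conversely, let $f\in F$.
In the tensor algebra, the element $\operatorname{ad}(e_0\otimes c)^{\ell-1}(e_0\otimes f)$ of $L_\ell$ is the sum of $(e_0\otimes c)^{\otimes(\ell-1)}\otimes(e_0\otimes f)$ and of terms in which $f$ is not in the last position.
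Its image under $\Phi$ is therefore $f$.
Hence $P/J_P=S/FS$.

\underline{Condition (A2).}\ \
From \eqref{eq:so} and \eqref{eq:first}, we obtain
\begin{align*}
[y_w,[y_w,y_{w'}]]&=-Q(w,w)\,y_{w'}+Q(w,w')\,y_w,\\
[y_w,[y_w,e_0\otimes h]]&=-Q(w,w)\,e_0\otimes h.
\end{align*}
The left-hand sides are iterated commutators of elements of $U$, so they lie in $J_P^2$.
Let $v\in V$.
If $w'$ lies in one of the two copies of $V$, let $w$ be the element $v$ of the other copy.
Then $Q(w,w)=v^2$ and $Q(w,w')=0$, so $v^2y_{w'}\in J_P^2$.
The second formula gives $v^2(e_0\otimes h)\in J_P^2$.
Since the squares $v^2$ span $S_2$, we conclude that $V^2U\subset J_P^2$.

\underline{The automorphism.}\ \
Let $\theta\in\GL(V)$ preserve $F$.
Let it act naturally on $S$, $V\oplus V$, and $F$, and let it fix $e_0$ and $c$.
The maps $Q$ and $\phi$ are equivariant, and hence so are the bracket and $\omega$.
\end{proof}

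\begin{thm}\label{thm:general}
Let $X\subset\PP(V^*)$ be any closed subscheme, and let $\sigma$ be any linear automorphism of $X$.
Then $(X,\sigma)$ is realized by a noetherian AS-regular domain that is generated in degree one, Auslander regular, and Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $\theta\in\GL(V)$ induce $\sigma$.
Choose an even integer $\ell\ge2$ such that the space $F$ of all forms of degree $\ell$ vanishing on $X$ cuts out $X$ as a scheme.
Then $\theta$ preserves $F$.
The assertion follows from Proposition~\ref{prop:general} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{cor}\label{cor:polarized}
Let $X$ be a projective scheme, and let $\sigma$ be an automorphism of $X$ such that $\sigma^*\mathcal L\cong\mathcal L$ for some ample line bundle $\mathcal L$.
Then there is a noetherian AS-regular domain, generated in degree one, with point scheme $X$ and shift automorphism $\sigma$.
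In particular, this holds for every automorphism of a smooth projective variety whose canonical or anticanonical bundle is ample.
\end{cor}

\begin{proof}
We may assume that $X$ is nonempty and, after passing to a power, that $\mathcal L$ is very ample.
An isomorphism $\sigma^*\mathcal L\cong\mathcal L$ gives a linear automorphism of $V=H^0(X,\mathcal L)$ that induces $\sigma$ on $X\subset\PP(V^*)$.
Now apply Theorem~\ref{thm:general}.
\end{proof}

Finally, we return to coordinate subspace arrangements.
For a $3$-uniform hypergraph $\mathcal H$ on $\{1,\dots,m\}$, let $X_{\mathcal H}\subset\PP^{m-1}$ be the subscheme defined by the monomials $x_ix_jx_k$, where $\{i,j,k\}$ runs over the three-element subsets not in $\mathcal H$.
The point hypergraphs of \cite{HU} are those $\mathcal H$ for which $X_{\mathcal H}$ arises from a skew polynomial algebra in $m$ variables.

\begin{cor}\label{cor:hypergraph}
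For every $3$-uniform hypergraph $\mathcal H$, the scheme $X_{\mathcal H}$ is isomorphic to the point scheme of a quantum polynomial algebra.
In its given embedding in $\PP^{m-1}$, and together with any diagonal automorphism, it is realized by a noetherian AS-regular domain generated in degree one.
\end{cor}

\begin{proof}
These are special cases of Corollary~\ref{cor:all} and Theorem~\ref{thm:general}.
\end{proof}

This applies in particular to the octahedral obstruction of \cite{HU}, and to all the other non-point hypergraphs obtained there from surface triangulations.

\begin{rem}
Corollary~\ref{cor:all} settles the realization problem for the scheme $X$, and Corollary~\ref{cor:polarized} settles it for pairs $(X,\sigma)$ in which $\sigma$ fixes an ample line bundle.
Some other pairs occur, as the Sklyanin algebras show, but not all can be expected to.
For a strongly noetherian algebra generated in degree one, the shift automorphism acts quasi-unipotently on the numerical classes of divisors, by \cite{RZ} and \cite{Ke}.
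We do not know whether every quasi-unipotent automorphism occurs, for example a translation of infinite order on an arbitrary abelian variety.
We also do not know whether the diagonalizability hypothesis can be removed from Theorem~\ref{thm:quadrics}.
\end{rem}

\end{document}
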